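\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Lata{\l}a's bound on $\mathcal Z_p$-norms by a single truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Lata{\l}a's bound on all moments of the $\mathcal Z_p$-norm of an unconditional log-concave random vector. We truncate the coordinates at one level, and bound the small coordinates with a Riesz product and the large ones with a net. The argument uses no chaining, concentration inequality, transport or entropy. Its main step needs only a bound on mixed fourth moments, so it also applies to heavy-tailed vectors.
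\end{abstract}

\section{Introduction}

A random vector $X$ in $\R^n$ is \emph{unconditional} if its law is invariant under changes of signs of the coordinates. We may then write $X_i=\varepsilon_i|X_i|$, where the $\varepsilon_i$ are independent symmetric signs, independent of $(|X_i|)_{i\le n}$. It is \emph{log-concave} if it has a log-concave density. (A degenerate unconditional log-concave law reduces to this case by deleting the coordinates that vanish almost surely.)

We write $|x|$ for the Euclidean norm and $\|\eta\|_r=(\E|\eta|^r)^{1/r}$. Fix $p\ge2$ and put
\[
M=\{t\in\R^n:\|\ip tX\|_p\le1\},\qquad
N(x)=\sup_{t\in M}|\ip tx|,\qquad
\sigma_r=\sup_{t\in M}\|\ip tX\|_r .
\]
Thus $N=\|\cdot\|_{\mathcal Z_p(X)}$ is the norm whose unit ball is the $L_p$-centroid body of $X$, and $\sigma_p=1$. We prove the main theorem of \cite{L17} in full, with explicit constants.

\begin{thm}[{Lata{\l}a \cite[Theorem 4]{L17}}]\label{thm:main}
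If $X$ is an unconditional log-concave random vector in $\R^n$, then for all $p,q\ge2$,
\[
\|N(X)\|_q\le 240\left(\sqrt{\frac{n+p}{p}}+\sigma_q\right)
\le 960\left(\sqrt{\frac{n+p}{p}}+\frac qp\right).
\]
\end{thm}

\subsection*{Previously known proofs}

I know of two routes to this theorem, up to the values of the constants.

The original proof \cite{L17} splits each $t\in M$ into a sparse part and a part of small Euclidean norm, using Hitczenko's estimate for Rademacher sums \cite{H}. Nets handle the sparse part. The other part is handled by \cite[Theorem 3.1]{L11}. That theorem rests on Talagrand's majorizing measure theorem for exponential processes \cite{T} and on a comparison theorem of Bobkov and Nazarov.

The second route is recent. Lata{\l}a and Nayar \cite{LN} proved that $\|N(X)\|_p\le2\sqrt e\sqrt{(n+p)/p}$ for every random vector with a finite $p$th moment. In a preprint of November 2026, Zhang \cite{Z} proved the conjectured comparison of weak and strong moments for all log-concave vectors and all norms. It gives $\|N(X)\|_q\le\E N(X)+(2+2e)\sigma_q$. Together these results imply Theorem~\ref{thm:main}, with better constants and without unconditionality. Here the difficulty lies in Zhang's theorem. Its proof uses displacement convexity of relative entropy, a comparison of optimal couplings under mutual-information constraints, Gibbs duality, and a one-dimensional Laplace transform estimate.

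\subsection*{What is new}

Both routes pass through a moment comparison valid for arbitrary norms. We show that no such comparison is needed. We split the random vector rather than the functional, at a level of order $\sqrt{n/q}$. The $q$th moment of each piece is then bounded by a binomial expansion. This proves the following statement, which does not assume log-concavity. To my knowledge both the statement and this proof of Theorem~\ref{thm:main} are new.

\begin{thm}\label{thm:four}
Let $2\le p\le q$. Let $X$ be an unconditional random vector in $\R^n$ with $\E|X|^{2q}<\infty$ and $\E|X_i|=1$ for all $i$. Suppose that for some $K\ge1$,
\begin{equation}\label{eq:four}
\E\prod_{i\in J}X_i^4\le K^{4|J|}\qquad\text{for all }J\subset\{1,\dots,n\}.
\end{equation}
Then
\[
\|N(X)\|_q\le 8K\sqrt{n/p}+19\,\sigma_{2q}.
\]
\end{thm}

Log-concavity is used only to check \eqref{eq:four} and to compare the numbers $\sigma_r$ with one another. Apart from the inequalities of H\"older, Minkowski, Jensen and Markov, the only result used without proof is Pr\'ekopa's theorem \cite{P}: integrating out some of the variables of a log-concave function leaves a log-concave function.

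The individual devices are classical. Nets in coordinate subspaces are also used in \cite{L17}. Riesz products are a standard tool for bounding Rademacher sums from below, and \eqref{eq:riesz} is a dual form of the lower estimate of Montgomery-Smith and Hitczenko \cite{MS,H}. Bounds of the type in Lemma~\ref{lem:four}, and the box inequality in its proof, go back to Bobkov and Nazarov \cite{BN}. Lemma~\ref{lem:reg} is a standard form of Borell's lemma \cite{B}.

\section{Proof of Theorem~\ref{thm:four}}

Let $P_J$ be the projection onto the coordinate subspace $\R^J$. Put
\[
a=K\sqrt{n/q},\qquad b=K\sqrt{n/p},\qquad I=\{i:|X_i|>a\},\qquad Y=X-P_IX .
\]
Note that $a\le b$ and $qa^2=pb^2$. All sums over $J$ run over the subsets of $\{1,\dots,n\}$.

\paragraph{Small coordinates.}
Fix a deterministic $y\in[-a,a]^n$ and let $R=\prod_{i}(1+\varepsilon_iy_i/b)$. Then $R\ge0$, and
\[
\E R=1,\qquad \E(X_iR)=y_i/b,\qquad
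\E R^2=\prod_i(1+y_i^2/b^2)\le e^{|y|^2/b^2}.
\]
For $t\in M$, H\"older's inequality with $R=R^{2/p}R^{1-2/p}$ gives
\begin{equation}\label{eq:riesz}
|\ip ty|=b\,\bigl|\E\bigl(\ip tX R\bigr)\bigr|
\le b\,\|\ip tX\|_p\,(\E R^2)^{1/p}(\E R)^{1-2/p}
\le b\,e^{|y|^2/(pb^2)} .
\end{equation}
Since $e^s\le1+2s$ on $[0,1]$, it follows that
\[
N(y)^q\le b^q e^{|y|^2/a^2}\le b^q\prod_i(1+2y_i^2/a^2)
\qquad\text{for every }y\in[-a,a]^n.
\]
Apply this at $y=Y$, use $Y_i^2\le X_i^2$, and expand the product. By \eqref{eq:four} and Cauchy--Schwarz, $\E\prod_{i\in J}X_i^2\le K^{2|J|}$. Hence
\begin{equation}\label{eq:small}
\E N(Y)^q\le b^q\sum_J\Bigl(\frac{2K^2}{a^2}\Bigr)^{|J|}
=b^q\Bigl(1+\frac{2q}n\Bigr)^n\le(e^2b)^q .
\end{equation}

\paragraph{Large coordinates.}
Fix $J$. The convex body $M$ is invariant under sign changes, so $M_J:=P_JM\subset M$. Let $S\subset M_J$ be a maximal set whose points are at mutual distances greater than $1/2$ in the norm on $\R^J$ with unit ball $M_J$. The sets $t+\frac14M_J$, $t\in S$, are disjoint and lie in $\frac54M_J$, so $|S|\le5^{|J|}$. By maximality $M_J\subset S+\frac12M_J$, so
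\[
N(P_Jx)=\sup_{t\in M_J}|\ip tx|\le2\max_{t\in S}|\ip tx|.
\]
Bounding the maximum of the $2q$th powers by their sum gives the first inequality below. The second follows from Markov's inequality and \eqref{eq:four}:
\[
\E N(P_JX)^{2q}\le5^{|J|}(2\sigma_{2q})^{2q},\qquad
\Prob(I=J)\le\Bigl(\frac Ka\Bigr)^{4|J|}=\Bigl(\frac qn\Bigr)^{2|J|}.
\]
By Cauchy--Schwarz applied to each term,
\begin{equation}\label{eq:large}
\E N(P_IX)^q=\sum_J\E\bigl[N(P_JX)^q\mathbf 1_{\{I=J\}}\bigr]
\le(2\sigma_{2q})^q\Bigl(1+\frac{\sqrt5\,q}{n}\Bigr)^n
\le\bigl(2e^{\sqrt5}\sigma_{2q}\bigr)^q .
\end{equation}

Since $N(X)\le N(Y)+N(P_IX)$, $e^2<8$ and $2e^{\sqrt5}<19$, the theorem follows from \eqref{eq:small} and \eqref{eq:large}. \qed

\section{Proof of Theorem~\ref{thm:main}}

In this section $X$ is unconditional and log-concave. Replacing $X$ by $DX$, with $D$ a positive diagonal matrix, replaces $M$ by $D^{-1}M$ and changes neither $N(X)$ nor $\sigma_r$. So we assume that $\E|X_i|=1$ for all $i$.

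\begin{lem}\label{lem:four}
Condition \eqref{eq:four} holds with $K=21$.
\end{lem}

\begin{proof}
Let $d=|J|\ge1$. By Pr\'ekopa's theorem, $(X_i)_{i\in J}$ has a log-concave density $g$, which we may take to be even in each variable. So the density $f=2^dg$ of $(|X_i|)_{i\in J}$ on $[0,\infty)^d$ is log-concave and nonincreasing in each variable. Monotonicity and Jensen's inequality give
\[
f(x)\prod_ix_i\le\int_{\prod_i[0,x_i]}f\le1,
\qquad
f(0)\ge\int f(x)e^{-\sum_ix_i}\,dx=\E e^{-\sum_{i\in J}|X_i|}\ge e^{-d}.
\]
Use log-concavity, and then the first of these inequalities at the point $x/5$:
\[
f(0)^4f(x)\prod_ix_i^4\le f(x/5)^5\prod_ix_i^4\le5^{4d}f(x/5).
\]
Integrating over $[0,\infty)^d$ yields $\E\prod_{i\in J}X_i^4\le 5^{5d}f(0)^{-4}\le(5^5e^4)^d\le21^{4d}$.
\end{proof}

\begin{lem}\label{lem:reg}
For all $r,s\ge2$ we have $\sigma_r\le e(1+r/s)\sigma_s$.
\end{lem}

\begin{proof}
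Let $\eta=\ip tX$ with $0\ne t\in M$, and put $v=e\|\eta\|_s$. By Pr\'ekopa's theorem, $T(u)=\Prob(|\eta|>u)=2\Prob(\eta>u)$ is log-concave on $[0,\infty)$. Also $T(0)=1$, and $T(v)\le e^{-s}$ by Markov's inequality. Hence $T(uv)\le e^{-su}$ for $u\ge1$. So $|\eta|$ is stochastically dominated by $v\max\{1,\xi/s\}$, where $\xi$ is exponential with mean $1$. As $\|\xi\|_r\le r$, we get $\|\eta\|_r\le v(1+r/s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:reg} gives $\sigma_{2q}\le3e\,\sigma_q$. So for $q\ge p$, Theorem~\ref{thm:four} with $K=21$ gives
\[
\|N(X)\|_q\le168\bigl(\sqrt{n/p}+\sigma_q\bigr).
\]
For $q<p$, we use this bound at the exponent $p$:
\[
\|N(X)\|_q\le\|N(X)\|_p\le168\bigl(\sqrt{n/p}+1\bigr)\le240\sqrt{(n+p)/p}.
\]
This proves the first inequality. The second follows from $\sigma_q\le3(1+q/p)$, which holds by Lemma~\ref{lem:reg} with $s=p$, and from $1\le\sqrt{(n+p)/p}$.
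\end{proof}

\section{Remarks}

\paragraph{Tails.}
Let $2\le p\le n$ and $u\ge1$. Theorem~\ref{thm:main} with $q=u\sqrt{np}$ gives $\|N(X)\|_q\le Cu\sqrt{n/p}$ with an absolute constant $C$. Hence
\[
\Prob\bigl(N(X)\ge eCu\sqrt{n/p}\bigr)\le e^{-u\sqrt{np}}.
\]
These are the upper bounds of \cite[Corollary 6]{L17}, which answer Problem~2 of that paper for unconditional vectors.

\paragraph{Beyond log-concavity.}
After rescaling, Theorem~\ref{thm:four} applies to every vector with independent symmetric nonzero coordinates satisfying $\|X_i\|_4\le K\|X_i\|_1$ and $\|X_i\|_{2q}<\infty$. No regularity of the higher moments is needed. Neither of the earlier routes covers this case. On the other hand, our argument needs unconditionality, which the route through \cite{LN,Z} does not.

\paragraph{Low moments.}
The paper \cite{L17} also bounds the even moments of order at most $p$ for arbitrary unconditional vectors (Corollary~3 there). That estimate is separate from Theorem~\ref{thm:main} and is not used above. For completeness, here is a proof valid for every $X$ with a finite $p$th moment; it is a rephrasing of the dimension count in \cite{LN}. Let $k=\lfloor p/2\rfloor$, and let $W_1,\dots,W_m$ be an orthonormal basis of the span in $L_2$ of the monomials of degree $k$ in $X_1,\dots,X_n$. For $t\in M$, the variable $\ip tX^k$ lies in this span and has $L_2$-norm at most $1$. By Cauchy--Schwarz, $N(X)^{2k}\le\sum_jW_j^2$ almost surely. Therefore
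\[
\E N(X)^{2k}\le m\le\binom{n+k-1}{k}\le\Bigl(\frac{e(n+k)}k\Bigr)^k .
\]

\begin{thebibliography}{99}

\bibitem{BN} S.~G. Bobkov and F.~L. Nazarov, \emph{On convex bodies and log-concave probability measures with unconditional basis}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1807, Springer, 2003, 53--69.

\bibitem{B} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974), 239--252.

\bibitem{H} P. Hitczenko, \emph{Domination inequality for martingale transforms of a Rademacher sequence}, Israel J. Math. 84 (1993), 161--178.

\bibitem{L11} R. Lata{\l}a, \emph{Weak and strong moments of random vectors}, arXiv:1012.2703.

\bibitem{L17} R. Lata{\l}a, \emph{On $\mathcal Z_p$-norms of random vectors}, Zap. Nauchn. Sem. POMI 457 (2017), 211--225; arXiv:1711.02214.

\bibitem{LN} R. Lata{\l}a and P. Nayar, \emph{Hadamard products and moments of random vectors}, arXiv:1907.09812.

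\bibitem{MS} S.~J. Montgomery-Smith, \emph{The distribution of Rademacher sums}, Proc. Amer. Math. Soc. 109 (1990), 517--522.

\bibitem{P} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem{T} M. Talagrand, \emph{The supremum of some canonical processes}, Amer. J. Math. 116 (1994), 283--325.

\bibitem{Z} H. Zhang, \emph{Weak and strong moments of log-concave measures}, preprint, 2026, arXiv:2611.18867.

\end{thebibliography}

\end{document}
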